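# Optimal focusing through random waveguides: limits of contrast for diffusive and localized waves

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines the highest contrast with which a wave can be focused through a lossless random waveguide with $N$ channels. Phase conjugation of the transmission matrix (TM) gives the brightest focus. Its contrast is known to be $1/(1/M-1/N)$, where $M$ is the eigenchannel participation number. We maximize the contrast over all incident wavefronts that deliver at least a fraction $\eta$ of the intensity of this brightest focus.

For diffusive waves, the optimum is found in closed form as a function of $\eta$ and of the sample thickness. In a thick sample, the contrast exceeds $M$ by 24% at $\eta=0.93$ and by 78% at $\eta=0.53$.

For small $\eta$, the optimum is obtained by replacing $M$ with $\frac12 g_0\ln(1/\eta)$, where $g_0$ is the bare conductance. This law holds for both diffusive and localized waves. Localized waves, for which phase conjugation produces no focus, can therefore be focused at a definite cost in intensity. Deep in the localized regime, the optimal contrast rises in steps whose probability distributions are given exactly.

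We also show that a phase-only modulator in front of a thick sample produces, up to an exponentially small error, the same transmitted fields as full control of amplitude and phase with $\pi/4$ of the power. The results are proved in the Dorokhov–Mello–Pereyra–Kumar (DMPK) model, with or without time-reversal symmetry.

# Chapter 1. Introduction

## 1.1 General introduction

A wave that crosses paint, tissue or a tube of dielectric spheres emerges as speckle. The scattering is nonetheless linear and reproducible, so the incident wavefront can be shaped to concentrate energy at a chosen point behind the sample [1]. The usefulness of such a focus depends on its brightness and on its contrast with the surrounding speckle. In a thick sample these two goals compete, because few eigenchannels transmit well and a focus built from few eigenchannels has a strong background.

## 1.2 Focusing through random media

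Vellekoop and Mosk [2] found that optimizing a single focus also raises the background. Davy, Shi, Wang and Genack [3,4] related this effect to the transmission eigenvalues $\tau_n$. Their result, a central finding of Shi's thesis [5], is that phase conjugation gives the contrast

$$\mu=\frac{1}{1/M-1/N},\qquad M=\frac{(\sum_n\tau_n)^2}{\sum_n\tau_n^2}.\tag{1.1}$$

For diffusive waves with conductance $g$, the bimodal eigenvalue density gives $M=3g/2$. For localized waves, $M$ approaches 1 and no focus appears.

Other wavefronts are known to give a darker background. The inverse filter was studied in acoustics [6], and its regularized form is used in optical imaging [7] and in wireless communication [8]. Xu et al. [9] raised the contrast within a limited field of view by inverting a TM. Shaughnessy et al. [10] introduced contrast and difference operators to overcome long-range correlation, and analyzed the latter perturbatively. Trade-offs between strength and fidelity have been bounded numerically for programmable metasurfaces [11].

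The regularized inverse used below is therefore not new. What these works do not give is the best contrast available at a prescribed intensity in terms of the transport parameters of a diffusive or localized sample. That is the problem solved here.

## 1.3 Random matrix theory of random waveguides

We use the DMPK model [12–14] with $N\ge2$ channels, length $L$ and mean free path $\ell$. The index $\beta$ is 1 with time-reversal symmetry and 2 without it. The TM is $t=U\sqrt{\tau}\,V^\dagger$, where $U$ and $V$ are uniformly distributed unitary matrices, independent of each other and of the eigenvalues $\tau_n=1/\cosh^2x_n$. The variables $x_1\le\dots\le x_N$ start at zero and obey

$$dx_n=\frac{dB_n}{\sqrt\beta}+\Big[\frac{\coth 2x_n}{\beta}+\frac12\sum_{m\ne n}\frac{\sinh 2x_n}{\sinh^2x_n-\sinh^2x_m}\Big]d\kappa ,\tag{1.2}$$

where the $B_n$ are independent Brownian motions. The scaled length $\kappa$ and the parameters derived from it are

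$$\kappa=\frac{L}{(N-1+2/\beta)\ell},\qquad g_0=\frac1\kappa,\qquad s=N\kappa,\qquad g=\frac{N}{1+s}.\tag{1.3}$$

Thus $s\approx L/\ell$ is the thickness, and $g_0\approx N\ell/L$ is the bare conductance, which is not renormalized by localization.

We use two published facts about Eq. (1.2). It has a unique continuous solution, in which the $x_n$ are positive and distinct for $\kappa>0$ [15]. At fixed $N$, almost surely [12,14,16],

$$x_n/\kappa\to n-1+1/\beta\qquad(\kappa\to\infty).\tag{1.4}$$

Brackets $\langle\cdots\rangle$ denote the ensemble average. Limits of random quantities are limits in probability, and "with high probability" means with probability tending to 1.

## 1.4 Outline

Chapter 2 reduces the optimization in a single sample to one function of the TM. Chapter 3 evaluates this function with an error bound valid for every $N$ and $L$. The limits of contrast are obtained in Chapter 4: Eqs. (4.1)–(4.3) for diffusive waves, Eq. (4.5) across the crossover to localization, and Eq. (4.6) for deeply localized waves. Chapter 5 treats phase-only control, and Chapter 6 concludes. The two longer derivations are given in the appendices.

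# Chapter 2. Optimal focusing in single disordered samples

## 2.1 Introduction

Let the unit vector $e$ denote the target output channel, and let $E$ be an incident field of unit power. The focal intensity is $I=|e^\dagger tE|^2$ and the total transmission is $P=|tE|^2$. The contrast is the ratio of $I$ to the mean intensity in the other $N-1$ channels,

$$\mu=\frac{(N-1)I}{P-I}=\frac{1-1/N}{1/\mathcal M-1/N},\qquad \mathcal M\equiv\frac{NI}{P}.\tag{2.1}$$

The quantity $\mathcal M$ plays the role of $M$ in Eq. (1.1) for an arbitrary wavefront.

The largest possible $I$ is the phase-conjugation value $T_e=|t^\dagger e|^2=\sum_nw_n\tau_n$, where $w_n=|(U^\dagger e)_n|^2$. We call $I/T_e$ the efficiency. We write $\mu_{\rm opt}(\eta)$ and $\mathcal M_{\rm opt}(\eta)$ for the maxima over all fields with efficiency at least $\eta$. Some constraint of this kind is needed, since the exact inverse of $t$ gives no background at all.

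## 2.2 The optimal wavefront

For $\lambda>0$, define

$$E_\lambda\propto(t^\dagger t+\lambda)^{-1}t^\dagger e,\qquad f_n=\frac{\tau_n}{\tau_n+\lambda},\qquad G=\sum_nw_nf_n,\qquad G_2=\sum_nw_nf_n^2 .\tag{2.2}$$

The Cauchy–Schwarz inequality for the positive matrix $t^\dagger t+\lambda$ gives, for every field of unit power,

$$I\le G\,(P+\lambda),\tag{2.3}$$

with equality for $E_\lambda$.

Before normalization, the vector in Eq. (2.2) has focal amplitude $G$, total transmission $G_2$ and power $(G-G_2)/\lambda$. Hence

$$\mathcal M(E_\lambda)=\frac{NG^2}{G_2},\qquad \eta(E_\lambda)=\frac{\lambda G^2}{(G-G_2)T_e},\qquad G-G_2=-\lambda\frac{dG}{d\lambda}.\tag{2.4}$$

If the weights $w_n$ are replaced by their mean $1/N$, then $\mathcal M(E_\lambda)$ is the participation number of the $f_n$. It reduces to $M$ as $\lambda\to\infty$.

Dividing Eq. (2.3) by $NGI$ gives, for all $\eta$ and $\lambda$,

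$$\frac1{\mathcal M_{\rm opt}(\eta)}\ge\frac{1}{NG}-\frac{\lambda}{\eta NT_e}.\tag{2.5}$$

Equality holds at $\eta=\eta(E_\lambda)$. No wavefront that is at least as bright as $E_\lambda$ has a higher contrast.

The efficiency of $E_\lambda$ is nondecreasing in $\lambda$. To see this, put $z_n=\lambda/(\tau_n+\lambda)$ and let $[\cdots]$ denote the average with weights $w_n\tau_n/T_e$. Then $\eta=[z]^2/[z^2]$, and

$$\frac{d\ln\eta}{d\ln\lambda}=2\Big(\frac{[z^3]}{[z^2]}-\frac{[z^2]}{[z]}\Big)\ge0$$

by the Cauchy–Schwarz inequality.

Two simple bounds will also be needed. Since $0<\tau_n\le1$,

$$\lambda G\le T_e\le(1+\lambda)G.\tag{2.6}$$

Since $0<G_2\le G$, Eq. (2.4) gives

$$\mathcal M(E_\lambda)\ge NG,\qquad \eta(E_\lambda)\ge\frac{\lambda G}{T_e}\ge\frac{\lambda}{1+\lambda}.\tag{2.7}$$

## 2.3 Summary

In any single sample, the trade-off between brightness and contrast is fixed by the function $G(\lambda)$. The optimal wavefront roughly equalizes the eigenchannels with $\tau_n>\lambda$ and makes little use of the rest. It remains to count these eigenchannels.

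# Chapter 3. Counting eigenchannels in the crossover to localization

## 3.1 Introduction

For $N\to\infty$, the DMPK equation reduces to the equation of an inviscid fluid, which Beenakker, Rejaei and Melsen solved by characteristics [17]. Ohm's law in this limit was proved by Bachmann, Butz and De Roeck [18]. Characteristics have also been used to prove rigidity for Dyson Brownian motion [19] and, recently, for the closely related Siegel Brownian motion [20].

For focusing we need an error bound that stays finite when $\lambda$ is exponentially small and when the wave is localized. We obtain one by a variant of this method.

## 3.2 Number of eigenchannels above a threshold

Write $\lambda=1/\sinh^2\theta$ with $\theta>0$. The smoothed number of eigenvalues above $\lambda$ is

$$D=\sum_nf_n=j\tanh\theta,\qquad j=\sum_nj_n,\qquad j_n=\frac{\sinh2\theta}{\cosh2\theta+\cosh2x_n}.\tag{3.1}$$

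Let $q\in(0,1)$ be the unique solution of

$$\theta=\operatorname{artanh}q+sq,\qquad\text{and put}\qquad \bar D=Nq\tanh\theta .\tag{3.2}$$

We prove in Appendix A that, for $\beta=1,2$ and for every $N$, $L$ and $\theta$,

$$\big\langle e^{\pm(j-Nq)}\big\rangle\le45.\tag{3.3}$$

The count therefore differs from the fluid solution by a number of order one in every regime of transport. Jensen's inequality gives $\langle D\rangle\le\bar D+4$. The inequality $u^2\le2(\cosh u-1)$ gives $\langle(D-\bar D)^2\rangle\le88$.

The weights $w_n$ are uniformly distributed on the simplex and are independent of the eigenvalues. At fixed eigenvalues, $NG$ therefore has mean $D$ and variance

$$\frac{N}{N+1}\Big(\sum_nf_n^2-\frac{D^2}{N}\Big)\le D .$$

Combining the two sources of fluctuation, we find

$$\big\langle(NG-\bar D)^2\big\rangle\le\bar D+92.\tag{3.4}$$

One case will be used repeatedly. Suppose that $\theta\to\infty$, $g_0\theta\to\infty$ and $\limsup\theta/s<1$. Since $q\le\theta/s$, we have $\operatorname{artanh}q=O(q)$, so that $q=(\theta/s)(1+O(1/s))$. Equation (3.4) then gives

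$$\frac{NG}{g_0\theta}\to1.\tag{3.5}$$

## 3.3 Summary

The function that controls focusing is self-averaging whenever many eigenvalues lie above the threshold $\lambda$. This does not require the conductance to be large.

# Chapter 4. Limits of contrast for diffusive and localized waves

## 4.1 Introduction

We now combine the results of the last two chapters. We first hold the efficiency fixed in a diffusive sample. We then let the efficiency become small, which allows the localized regime to be included.

## 4.2 Focusing diffusive waves

Let $g\to\infty$, with $s$ either fixed and positive or tending to infinity. Put $p=\tanh\theta$ and

$$\dot q=\frac{dq}{d\theta}=\frac{1-q^2}{1+s(1-q^2)} .$$

At fixed $s$, the optimal trade-off is the curve

$$\bar\eta(\theta)=\frac{2(1+s)(1-p^2)q^2}{p\,[(1-p^2)q+p\dot q]},\tag{4.1}$$

$$\frac{\mathcal M_{\rm opt}(\bar\eta(\theta))}{g}\to\frac{2(1+s)pq^2}{(1+p^2)q-p\dot q}.\tag{4.2}$$

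For $s\to\infty$ we have $\mathcal M_{\rm opt}\ll N$, and the curve becomes universal:

$$\bar\eta(\theta)=\frac{2\theta^2}{\sinh^2\theta+\theta\tanh\theta},\qquad \frac{\mu_{\rm opt}(\bar\eta(\theta))}{g}\to\frac{2\theta^2\tanh\theta}{\theta(1+\tanh^2\theta)-\tanh\theta}.\tag{4.3}$$

To prove these results, note that Eq. (3.4) gives $NG/g\to(1+s)pq$ at every fixed $\theta$. When $s\to\infty$, the limit is $\theta\tanh\theta$. The function $G$ is convex in $\lambda$, so its derivative is bracketed by difference quotients and converges to the derivative of the limit. Letting $\theta\to0$ after the limit in Eq. (2.6) shows that $NT_e/g\to1$.

We substitute these limits in Eq. (2.4), using $-\lambda\,d/d\lambda=(p/2)\,d/d\theta$. This shows that $\eta(E_\lambda)$ and $\mathcal M(E_\lambda)/g$ converge to the expressions above.

The function $\bar\eta$ is analytic and, by Section 2.2, nonincreasing in $\theta$. It runs from 1 to $2(1+s)/(1+e^{2s})<1$, or to 0 when $s\to\infty$, and so it is strictly decreasing. For $\theta'<\theta<\theta''$, the value $\bar\eta(\theta)$ thus lies with high probability between the efficiencies of the optimal wavefronts at $\theta'$ and $\theta''$. Since $\mathcal M_{\rm opt}$ is monotonic, it lies between their values of $\mathcal M$. Letting $\theta'$ and $\theta''$ tend to $\theta$ completes the proof.

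| $\theta$ | Efficiency $\eta$ | $\mu_{\rm opt}/g$ |
|---|---|---|
| 0 (phase conjugation) | 1 | 1.50 |
| 1 | 0.93 | 1.86 |
| 2 | 0.53 | 2.66 |
| 3 | 0.17 | 3.60 |
| 5 | 0.0091 | 5.56 |

*Table 4.1. Values of Eq. (4.3) for a thick diffusive sample.*

The known value $M=3g/2$ is the end point of this curve. Near that point, $\bar\eta\approx1-4\theta^4/45$ and $\mu_{\rm opt}/g\approx3/2+2\theta^2/5$, so that

$$\frac{\mu_{\rm opt}}{g}\approx\frac32+\frac{3}{\sqrt5}\sqrt{1-\eta}.\tag{4.4}$$

The slope at $\eta=1$ is infinite. A small sacrifice of intensity gives a much larger relative gain in contrast.

## 4.3 A logarithmic law across the crossover to localization

Put $\Lambda=\ln(1/\eta)$ and $K=g_0\Lambda/2$. Consider any sequence of ensembles and efficiencies for which $\Lambda\to\infty$, $K\to\infty$ and $\limsup K/N<1$. Then

$$\mu_{\rm opt}(\eta)=\frac{1+o(1)}{1/K-1/N},\qquad K=\frac{g_0}{2}\ln\frac1\eta .\tag{4.5}$$

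The bare conductance may tend to infinity, stay finite or tend to zero.

By Eq. (2.1), it is enough to show that $\mathcal M_{\rm opt}/K\to1$. Since $K/N=\Lambda/2s$, Eq. (3.5) applies to any $\theta=(\Lambda/2)(1+o(1))$ and gives $NG/K\to1$.

For the lower bound, choose $\cosh^2\theta=1/\eta$, so that $\lambda/(1+\lambda)=\eta$. By Eq. (2.7), $E_\lambda$ has efficiency at least $\eta$, and $\mathcal M(E_\lambda)\ge NG=K(1+o(1))$.

For the upper bound, we must show that $T_e$ is not too small. Let $\theta_1=\Lambda/\sqrt{\min(\Lambda,K)}$, with corresponding threshold $\lambda_1$. Then $\theta_1\to\infty$, $g_0\theta_1\to\infty$ and $\theta_1=o(\Lambda)$. Equations (2.6) and (3.5) give $NT_e\ge\lambda_1g_0$ with high probability.

Now apply Eq. (2.5) with $\lambda=\eta\lambda_1/\Lambda^2$, for which $\theta=(\Lambda/2)(1+o(1))$. This gives

$$\frac{1}{\mathcal M_{\rm opt}}\ge\frac{1+o(1)}{K}-\frac1{g_0\Lambda^2}=\frac{1+o(1)}{K},$$

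and proves Eq. (4.5).

Equation (4.5) has the form of Eq. (1.1), with the renormalized quantity $M$ replaced by one that contains only the bare conductance. Localization lowers the reference intensity $T_e$. To leading order, however, it does not change the fraction of that intensity which must be given up for a given contrast.

## 4.4 Focusing deeply localized waves

When $K$ is of order one, individual eigenchannels are resolved. Fix $N$, an integer $1\le k\le N-1$ and a number $y$ with $k-1<y<k$. Let $g_0\to0$ with $\eta=e^{-2y/g_0}$. Then, in distribution,

$$\mu_{\rm opt}\to\frac{(N-1)W}{1-W},\qquad P(W)=\frac{(N-1)!\;W^{k-1}(1-W)^{N-k-1}}{(k-1)!\,(N-k-1)!},\quad 0<W<1.\tag{4.6}$$

To see this, choose $k-1<y_-<y<y_+<k$ and put $\lambda_\pm=\tau_1e^{-2\kappa y_\pm}$. By Eq. (1.4), $\tau_n/\tau_1=e^{-2\kappa(n-1+o(1))}$. At both thresholds, therefore, $f_n\to1$ for $n\le k$ and $f_n\to0$ for $n>k$. Hence $G-W\to0$, where $W=w_1+\dots+w_k$ has the beta distribution in Eq. (4.6).

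We also have $w_1\tau_1\le T_e\le\tau_1$. Equation (2.7) at $\lambda_-$ then shows that $\mathcal M_{\rm opt}/N\ge W-o(1)$. Equation (2.5) at $\lambda_+$ gives the reverse inequality, because $\lambda_+/(\eta T_e)\le e^{-2\kappa(y_+-y)}/w_1\to0$.

For $k\le N-2$, the limiting distribution has mean $k(N-1)/(N-k-1)$, which is close to $k$ when $N\gg k$. On the first step the target is no brighter than an ordinary speckle, in agreement with the failure of phase conjugation reported in Ref. 5.

## 4.5 Summary

The participation number fixes the contrast only at the brightest focus. Higher contrast is available at a cost in intensity that is exponential in the contrast, at the rate $2/g_0$. For deeply localized waves this cost is paid one eigenchannel at a time.

# Chapter 5. Focusing with phase-only control

## 5.1 Introduction

The wavefront $E_\lambda$ requires control of amplitude, whereas many modulators change only the phase. We take one pixel per input channel and illumination of unit power. A field is *passive* if $|E_a|\le N^{-1/2}$ for all $a$, and *phase-only* if equality holds for all $a$.

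The factor $\pi/4$ is familiar for the intensity of a single focus [1]. Jin et al. [21] obtained it as a lower bound on the largest phase-only total transmission. Mohammed and Larsson [22] studied constant-modulus inputs for independent fading channels. High contrast requires more than these results provide, because the background must be controlled with great precision.

## 5.2 Fields produced by a phase-only modulator

Let $V_k$ contain the input vectors of the $k$ highest eigenchannels, and let $\mathcal B(r)$ be the ball of radius $r$ in $\mathbb C^k$. For every $0<\epsilon<1/2$ there is a $0<\delta<1$ such that, with $k=\lfloor\delta N\rfloor$ and with high probability as $N\to\infty$,

$$\mathcal B\big(\tfrac{\sqrt\pi}{2}-\epsilon\big)\subset\{V_k^\dagger E:E\text{ phase-only}\}\subset\{V_k^\dagger E:E\text{ passive}\}\subset\mathcal B\big(\tfrac{\sqrt\pi}{2}+\epsilon\big).\tag{5.1}$$

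The proof is in Appendix B. The first inclusion means that the amplitudes of all $k$ eigenchannels can be set exactly.

The other eigenchannels hardly transmit. Let $N\to\infty$ and $s\to\infty$, in any relation to each other. At $\theta=\delta s/4$, Eqs. (3.2) and (3.3) show that $D$ exceeds $\delta N/4$ by at most a term of order one. Each eigenvalue above the threshold contributes at least $1/2$ to $D$. With high probability, therefore, $\tau_{k+1}<1/\sinh^2(\delta s/4)$.

At $\theta=\delta s/8$, Eqs. (2.6) and (3.5) give $T_e\ge\delta/[16\sinh^2(\delta s/8)]$ with high probability. Hence

$$4\tau_{k+1}\le e^{-\delta s/5}\,T_e .\tag{5.2}$$

If two fields of power at most 1 have the same projection $V_k^\dagger E$, the squared distance between their outputs is at most $4\tau_{k+1}$. Two statements then hold with high probability, each with a squared error of at most $e^{-\delta s/5}T_e$:

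1. The output of every field with $|E'|\le\sqrt\pi/2-\epsilon$ is reproduced by a phase-only field.
2. The output of every passive field $E$ is reproduced by $E'=V_kV_k^\dagger E$, for which $|E'|\le\sqrt\pi/2+\epsilon$.

Since $T_e\le\tau_1$, the largest phase-only total transmission is $(\pi/4+o(1))\tau_1$. The lower bound of Ref. 21 is thus sharp in thick samples.

## 5.3 Contrast with phase-only control

Let $\mu_{\rm ph}(\eta)$ be the largest contrast among phase-only fields with $I\ge\eta T_e$. Fix $0<\epsilon<1/2$, and suppose that $\eta\le\pi/4-\epsilon$ and $\ln(1/\eta)=o(s)$. Then, with high probability as $N,s\to\infty$,

$$(1-o(1))\,\mu_{\rm opt}\Big(\frac{\eta}{\pi/4-\epsilon}\Big)\le\mu_{\rm ph}(\eta)\le(1+o(1))\,\mu_{\rm opt}\Big(\frac{\eta}{\pi/4+\epsilon}\Big).\tag{5.3}$$

The upper bound holds for all passive fields.

For the proof, take the tolerance in Eq. (5.1) small enough that the squared radii lie within $\epsilon/2$ of $\pi/4$. For the lower bound, apply statement 1 to the optimal field of efficiency $\eta/(\pi/4-\epsilon)$, scaled to power $\pi/4-\epsilon/2$. For the upper bound, apply statement 2 to any passive field with $I\ge\eta T_e$.

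In both cases the focal amplitude of $E'$ is at least $(1-o(1))\sqrt{\eta T_e}$. After normalization, $E'$ therefore has efficiency greater than $e^{-s/2}$. At that efficiency $\mathcal M_{\rm opt}/N\to1/4$, by Section 4.3. The background field of $E'$ consequently has a norm at least as large as its focal amplitude.

The error $e^{-\delta s/10}\sqrt{T_e}$ is negligible compared with both. The focal intensities and contrasts of $E$ and $E'$ thus agree to within factors $1+o(1)$. The margin $\epsilon/2$ absorbs the change in focal intensity, and Eq. (5.3) follows.

## 5.4 Summary

In a thick sample, phase-only control costs a factor $\pi/4$ in intensity and nothing further in contrast. The curve (4.3) holds with $\bar\eta$ multiplied by $\pi/4$. The logarithmic law (4.5) is unchanged for $K\ll N$.

# Chapter 6. Conclusions

We have extended the contrast formula of Refs. 3–5 from one wavefront to the optimum over all wavefronts. For diffusive waves the optimum is given in closed form, and the participation number $M$ is its end point. At small efficiency the optimum is governed by the bare conductance on both sides of the crossover to localization. The same contrast is reached with a phase-only modulator at $\pi/4$ of the intensity.

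These results concern monochromatic waves in the lossless, isotropic DMPK model, with a TM that is known completely and exactly. Absorption, measurement noise and incomplete channel control [23] are not treated. The bounds of Chapters 2 and 3 hold for every $N$ and $L$, whereas the closed forms are limits. No measurements or simulations were made.

# Appendix A. Derivation of the counting estimate

Here we prove Eq. (3.3). We regard $j(\kappa,\theta)$ as a function of all real $\theta$, and a prime denotes $\partial/\partial\theta$.

**Equation of motion.** Put $c_n=\cosh2x_n$ and $C=\cosh2\theta$. The generator of Eq. (1.2) is

$$\mathcal L=\frac2\beta\sum_n\partial_{c_n}(c_n^2-1)\partial_{c_n}+2\sum_{n\ne m}\frac{c_n^2-1}{c_n-c_m}\partial_{c_n}.$$

Let $H=\frac12\sum_n\ln(c_n+C)$, so that $H'=j$. The function

$$\frac{c^2-1}{c+C}=c-C+\frac{C^2-1}{c+C}$$

has derivative $1-j_n^2$ at $c_n$, and divided difference $1-j_nj_m$ between $c_n$ and $c_m$. Therefore

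$$\mathcal LH=\frac1\beta\sum_n(1-j_n^2)+\sum_{n<m}(1-j_nj_m)=\text{const}-\frac{j^2}{2}-\Big(\frac1\beta-\frac12\Big)\sum_nj_n^2 .$$

Differentiating in $\theta$ gives

$$\mathcal Lj=-jj'-\Big(\frac2\beta-1\Big)\sum_nj_nj_n'.\tag{A.1}$$

We also have $j_n=\frac12[\tanh(\theta+x_n)+\tanh(\theta-x_n)]$. With $S_\pm=\operatorname{sech}^2(\theta\pm x_n)\le1$, it follows that

$$|j_n|<1,\qquad j_n'=\tfrac12(S_++S_-)>0,\qquad(\partial_{x_n}j_n)^2=\tfrac14(S_+-S_-)^2\le\tfrac12j_n'.$$

Let $\theta(\kappa)$ be a smooth deterministic path with velocity $v$, and put $Y=j(\kappa,\theta(\kappa))$. Itô's formula gives

$$dY=(v-Y-b)\,j'\,d\kappa+dZ,\qquad|b|\le1,\qquad (dZ)^2\le\tfrac12j'\,d\kappa,\tag{A.2}$$

where $Z$ is a martingale. All coefficients are bounded at fixed $N$, so this identity extends by continuity to $\kappa=0$. There, $j=N\tanh\theta$.

**Choice of paths.** Fix the final length $\kappa_0$ and a sign $\sigma=\pm1$. For $|y|<N$, define

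$$h(\kappa)=\ln\frac{\kappa_0+1/N}{\kappa+1/N},\qquad\theta_y(\kappa)=\operatorname{artanh}\frac yN+\kappa y-\sigma\int_0^\kappa h .$$

These are the characteristics of the fluid equation with a small correction. They satisfy

$$Y(0)=y,\qquad v=y-\sigma h,\qquad\frac{\partial\theta_y}{\partial y}\ge\kappa+\frac1N,\qquad0\le\int_0^{\kappa_0}h\le\kappa_0 .\tag{A.3}$$

Put $F_y=e^{\sigma(Y-y)}$ and $u=\sigma(Y-y)+h=\sigma(Y-v)$. Then $F_y=e^{u-h}$. By Eq. (A.2), the drift of $F_y$ is at most

$$F_y\big(-u+1+\tfrac14\big)j'\le e^{-h}\,\omega(u)\,j',\qquad\omega(u)=e^u\max\big(\tfrac54-u,\,0\big).$$

**Averaging over paths.** Let $y$ range over a closed interval $J\subset(-N,N)$ of unit length. At fixed $\kappa$, define

$$\Omega(Y)=\sup_{y\in J}\omega\big(\sigma(Y-y)+h\big).$$

The function $\omega$ rises to a single maximum and then falls. Therefore

$$\int\Omega(Y)\,dY=\int\omega+\max\omega=e^{5/4}+e^{1/4}<5 .$$

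We change variables from $y$ to $\theta$ using Eq. (A.3), and then from $\theta$ to the increasing function $j$. In every realization, this gives

$$\int_J\omega(u)\,j'\,dy\le\frac{1}{\kappa+1/N}\int\Omega(j)\,j'\,d\theta\le\frac{5}{\kappa+1/N}.$$

Since $F_y(0)=1$ and $e^{-h}=(\kappa+1/N)/(\kappa_0+1/N)$, we obtain

$$\int_J\langle F_y(\kappa_0)\rangle\,dy\le1+\frac{5\kappa_0}{\kappa_0+1/N}\le6.\tag{A.4}$$

**Comparison at the end point.** Let $\Theta(y)=\operatorname{artanh}(y/N)+\kappa_0y$. The value $\bar y=Nq$ satisfies $\Theta(\bar y)=\theta$.

Take $\sigma=1$. If $\bar y+2\ge N$, then $j-\bar y\le2$ and there is nothing to prove. Otherwise, take $J=[\bar y+1,\bar y+2]$. For $y\in J$,

$$\theta_y(\kappa_0)\ge\Theta(y)-\kappa_0\ge\Theta(y-1)\ge\theta .$$

Because $j$ increases with $\theta$, we have $j(\kappa_0,\theta)\le Y(\kappa_0)$, and so $e^{j-\bar y}\le e^2F_y(\kappa_0)$. Equation (A.4) then gives $\langle e^{j-\bar y}\rangle\le6e^2<45$.

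Now take $\sigma=-1$. If $\bar y-2\le-N$, the bound is again immediate. Otherwise, take $J=[\bar y-2,\bar y-1]$. Then $\theta_y(\kappa_0)\le\Theta(y+1)\le\theta$, and $e^{\bar y-j}\le e^2F_y(\kappa_0)$. The same bound follows, which proves Eq. (3.3).

# Appendix B. Exact synthesis with a phase-only modulator

Here we prove Eq. (5.1). The proof combines three classical devices: the net argument for Dvoretzky's theorem [24], rounding at an extreme point as in the Shapley–Folkman lemma [25], and Graves' iteration [26].

Choose $\rho>0$ with $\rho+2\sqrt\rho\le\epsilon$. Reserve a fixed set $S$ of $\lfloor\rho N\rfloor$ pixels.

**Uniform estimates.** We may write $V_k=\Gamma(\Gamma^\dagger\Gamma)^{-1/2}$, where $\Gamma$ is an $N\times k$ matrix of independent standard complex Gaussian variables. Consider the real seminorms

$$\frac1N\sum_a|(\Gamma z)_a|,\qquad\frac1N\sum_{a\in S}|\operatorname{Im}(\Gamma z)_a|,\qquad\frac{|\Gamma z|}{\sqrt N}.$$

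For a fixed unit vector $z\in\mathbb C^k$, their means tend to $\sqrt\pi/2$, $\rho/\sqrt\pi$ and 1. Each is an $N^{-1/2}$-Lipschitz function of the Gaussian vector $\Gamma z$. By Gaussian concentration, each deviates from its mean by more than $\alpha$ with probability at most $2e^{-N\alpha^2}$.

For $\alpha<1/2$, the unit sphere has an $\alpha$-net with at most $(3/\alpha)^{2k}$ points. If $2\delta\ln(3/\alpha)<\alpha^2$, all three estimates hold on the net with high probability. The supremum of a seminorm on the sphere is at most $1/(1-\alpha)$ times its maximum on the net. The estimates therefore hold on the whole sphere with error $O(\alpha)$.

The third estimate gives $\|V_k-\Gamma/\sqrt N\|=O(\alpha)$. Replacing $\Gamma$ by $\sqrt N\,V_k$ thus changes the first two seminorms by $O(\alpha)$. Taking $\alpha$ small compared with $\rho$, we have for all unit $z$

$$\Big|\frac1{\sqrt N}\sum_a|(V_kz)_a|-\frac{\sqrt\pi}{2}\Big|\le\rho,\qquad\frac1{\sqrt N}\sum_{a\in S}|\operatorname{Im}(V_kz)_a|\ge\frac\rho2 .\tag{B.1}$$

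We also require $\sqrt\delta\le\rho^{3/2}/16$.

**Outer inclusion.** Write $E=\zeta/\sqrt N$ and $A=V_k^\dagger/\sqrt N$, so that $|A\zeta|\le|\zeta|/\sqrt N$. The image of the passive set $|\zeta_a|\le1$ is compact and convex. Its support function is the first sum in Eq. (B.1). The image therefore lies in $\mathcal B(\sqrt\pi/2+\rho)$.

**Coarse synthesis.** Let $|c|\le\sqrt\pi/2-\epsilon$. Set $\zeta_a=1$ on $S$. These pixels contribute a vector $c_S$ with $|c_S|\le\sqrt\rho$.

The passive image of the remaining pixels has support function at least $\sqrt\pi/2-\rho-\sqrt\rho$, so it contains $c-c_S$. Among the passive settings that produce $c-c_S$, choose an extreme point. At most $k$ of its entries have $|\zeta_a|<1$. Otherwise, a linear dependence among $k+1$ columns of $A$ would allow a perturbation of either sign.

Move each of these entries to a nearest point of the unit circle. The resulting phase-only field misses $c$ by a vector $r_0$ with $|r_0|\le\sqrt{k/N}\le\sqrt\delta$.

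**Exact correction.** Now set $\zeta_a=e^{i\varphi_a}$ on $S$. The change in $A\zeta$ is $X\varphi+Q(\varphi)$, where

$$X\varphi=A(i\varphi),\qquad Q(\varphi)=A(e^{i\varphi}-1-i\varphi),$$

and the vectors on the right vanish outside $S$.

The image of the cube $\|\varphi\|_\infty\le1$ under $X$ has the second sum in Eq. (B.1) as its support function. Every $r\in\mathbb C^k$ therefore equals $X\varphi$ for some $\varphi$ with $\|\varphi\|_\infty\le2|r|/\rho$. On the cube $\|\varphi\|_\infty\le\sqrt\rho/4$, the inequality $|e^{i\varphi_a}-1|\le|\varphi_a|$ gives

$$|Q(\varphi)-Q(\tilde\varphi)|\le\frac\rho4\,\|\varphi-\tilde\varphi\|_\infty .$$

Start from $\varphi=0$. At each step, add to $\varphi$ such a preimage under $X$ of the current residual. The new residual is minus the change in $Q$, so its norm is at most half that of the old one.

The sizes of the steps sum to at most $4|r_0|/\rho\le\sqrt\rho/4$, so the iteration stays in the cube and converges. Its limit is a phase-only field with $V_k^\dagger E=c$. This proves Eq. (5.1).
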